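\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathcal{F}}
\newcommand\A{\mathcal{A}}
\newcommand\eps{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Aggregation--diffusion with logarithmic tails]
{Aggregation--Diffusion Equations with Logarithmic Tails:\\
Universal Self-Similar Asymptotics and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K55; Secondary 35B40, 35C06}

\begin{document}

\begin{abstract}
We show that the large-time behavior of solutions to
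$$u_t=\Delta u+\nabla\cdot(u\,\nabla K*u)\qquad\text{in }\R^d,\ d\ge2,$$
is decided by the mass $M$ and by the tail of the kernel. Let $K$ be even and behave like $\chi\log|x|$ at infinity in a weak sense. If $\chi M<d$, every bounded solution approaches, in all $L^p$-norms, the self-similar solution associated with $\chi\log|x|$, which is Gaussian for $\chi=0$. No moment, no smallness and no decay of $\nabla K$ is required. For $K=\chi\log|x|$ itself, all solutions converge in the range $\chi M<2d$. Both thresholds are sharp. For this kernel and data with finite second moment we also find the optimal rate. It is $t^{-1/2}$ if $d=2$ or $\chi\ge0$. For $d\ge3$, in contrast, the optimal exponent tends to zero as $\chi M\to-\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aggregation-diffusion equations}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
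u_t=\Delta u+\nabla\cdot(u\,\nabla K*u),\qquad u(\cdot,0)=u_0,\qquad x\in\R^d,\ t>0,
\end{equation}
for the density of Brownian particles with pair potential $K$. Our standing assumptions are
\begin{equation}\label{standing}
d\ge2,\qquad \nabla K\in L^1+L^\infty,\qquad 0\le u_0\in L^1\cap L^\infty,\qquad M=\int u_0\d x>0 .
\end{equation}
We ask which kernels let solutions spread at the diffusive scale $\sqrt t$, and what shape the solutions then take.

\subsection{Self-similar large-time behavior}
Two kinds of answers are available in the literature.

\subsubsection{Gaussian asymptotics}
Let $G$ be the heat kernel. Carrillo, G\'omez-Castro, Yao and Zeng \cite{CGYZ} posed the problem of finding the best conditions on $K$ under which $\|u(t)-MG(t)\|_1\to0$. They proved this for even $K\in W^{1,\infty}$ under integrability conditions on $\nabla K$ and $\Delta K$, for data with finite second moment. Karch and Soga \cite[Theorem 2.1]{KS} replaced the integrability conditions by $\nabla K\in L^d$ and $|x||\nabla K|\in L^\infty$. They also treated certain singular superharmonic kernels with a small perturbation \cite[Theorem 2.3]{KS}.

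\subsubsection{The logarithmic kernel in the plane}
For $K=\chi\log|x|$ the equation is scale invariant, and the limit profile is not Gaussian unless $\chi=0$. If $d=2$ and $\chi>0$, this is the Keller--Segel system. Convergence to a self-similar solution for subcritical mass was proved in \cite{BDP}, and without moments by Nagai \cite{Na}. The optimal rate was obtained in \cite{CD,EM} under stronger localization than a finite second moment; see also the survey \cite{BC}. For $d=2$ and $\chi<0$, the sharp spectral gap is due to Li \cite{Li}.

\subsubsection{The logarithmic kernel in higher dimensions}
The closest work, and our starting point, is \cite[Theorem 2.5]{KS}. It gives convergence without a rate for $K=-\log|x|$, $d\ge2$, and data with finite second moment. Relaxation estimates in weighted Sobolev spaces for the same kernel were announced in \cite{RS}. In the attractive case, the value $\chi M=2d$ is known to be critical for the free energy \cite{BCC,CDP}.

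\subsubsection{Brief summary of the results}
\begin{itemize}
\item For $K=\chi\log|x|$ we prove convergence without moment assumptions in the whole range $\chi M<2d$ (Theorem \ref{thm:log}). With a finite second moment we obtain the optimal rate (Theorem \ref{thm:rate}).
\item The same asymptotics holds for kernels that resemble $\chi\log|x|$ only at infinity (Theorem \ref{thm:main}). The Gaussian regime is the case $\chi=0$.
\item The thresholds cannot be improved. Among kernels with $|x||\nabla K|\in L^\infty$, our condition on the tail is also necessary (Theorem \ref{thm:sharp}).
\end{itemize}

\section{Results of this work}

\subsection{The logarithmic kernel}

\begin{theorem}\label{thm:log}
Let $K=\chi\log|x|$ with $\chi\in\R$ and $\chi M<2d$. There is exactly one nonnegative solution $U=U_{\chi,M}$ on $(0,\infty)$ such that $U(t)\to M\delta_0$ narrowly as $t\to0$. It has the form $U(x,t)=t^{-d/2}\Phi(x/\sqrt t)$ with a positive radial Schwartz function $\Phi$. Every solution of \eqref{eq:main}--\eqref{standing} is global, and
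\begin{equation}\label{asym}
\lim_{t\to\infty}t^{\frac d2(1-\frac1p)}\|u(t)-U_{\chi,M}(t)\|_p=0\qquad\text{for every }p\in[1,\infty].
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:rate}
In the setting of Theorem \ref{thm:log}, there is $\Lambda=\Lambda(d,\chi M)\in(0,\frac12]$ such that every solution with $\int|x|^2u_0\d x<\infty$ satisfies
\begin{equation}\label{rate}
t^{\frac d2(1-\frac1p)}\|u(t)-U(t)\|_p\le Ct^{-\Lambda}\qquad(t\ge1,\ 1\le p\le\infty).
\end{equation}
For some such solution, the left-hand side is at least $ct^{-\Lambda}$, $c>0$, for all large $t$. Moreover:
\begin{enumerate}
\item[(i)] if $d=2$ or $\chi\ge0$, then $\Lambda=\frac12$;
\item[(ii)] if $d\ge3$ and $\chi<0$, then $\Lambda$ is the spectral gap \eqref{gap}, and $\Lambda\le C_d/\log|\chi M|$ for large $|\chi M|$.
\end{enumerate}
\end{theorem}

Thus, for the kernel $-\log|x|$ of \cite{KS}, the rate $t^{-1/2}$ of the heat equation holds for all masses if and only if $d=2$.

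\subsection{Kernels with a logarithmic tail}

\begin{definition}\label{def:tail}
A kernel $K$ has a logarithmic tail of strength $\chi\in\R$ if $R=K-\chi\log|x|$ satisfies
\begin{enumerate}
\item[(T1)] $\sqrt s\,\|e^{s\Delta}\nabla R\|_\infty\to0$ as $s\to\infty$;
\item[(T2)] $e^{s\Delta}\nabla R(x)\to0$ as $|x|\to\infty$, for each $s>0$.
\end{enumerate}
\end{definition}

\begin{rem}\label{rem:examples}
The admissible remainders $R$ form a vector space. It contains the following classes.
\begin{itemize}
\item $R(x)\to0$ as $|x|\to\infty$, or $R\in L^p$ with $1\le p<\infty$. Here $R=R_1+R_2$ with $R_1\in L^1$ and $\|R_2\|_\infty$ arbitrarily small, and one puts the derivative on the heat kernel.
\item $\nabla R\in L^d$, or $\nabla R\in L^{r,\infty}$ with $1<r<d$, or $|x||\nabla R(x)|\to0$ at infinity. Here $\nabla R=k_1+k_2$ with $k_1\in L^1$ and $k_2$ arbitrarily small in $L^{d,\infty}$, and $\sqrt s\,\|e^{s\Delta}k_2\|_\infty\le C\|k_2\|_{L^{d,\infty}}$.
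\end{itemize}
\end{rem}

We call a solution \emph{bounded} if it is global and $\sup_t\|u(t)\|_\infty<\infty$. This is obviously necessary for \eqref{asym}. The following is our main result.

\begin{theorem}\label{thm:main}
Let $K$ have a logarithmic tail of strength $\chi$, and let $\chi M<2d$.
\begin{enumerate}
\item[(i)] There is $\eps_0=\eps_0(K,M)>0$ such that any solution with $\|u(t_0)\|_\infty\le\eps_0$ at some time $t_0$ is global and satisfies \eqref{asym}.
\item[(ii)] If $K$ is even and $\chi M<d$, then every bounded solution satisfies \eqref{asym}. The condition $\chi M<d$ may be replaced by
\begin{equation}\label{virialcond}
|x||\nabla K|\in L^\infty,\qquad M\operatorname*{ess\,sup}_x\ x\cdot\nabla K(x)<2d.
\end{equation}
\item[(iii)] All solutions are bounded if $K=K_1+K_2$ with $\Delta K_1\le0$ and $\nabla K_2\in L^d+L^\infty$.
\end{enumerate}
\end{theorem}

Since $U_{0,M}=MG$, we obtain in particular the following.

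\begin{cor}
If $K$ is even, Lipschitz, and has a finite limit at infinity, then every solution satisfies $t^{\frac d2(1-\frac1p)}\|u(t)-MG(t)\|_p\to0$ for all $p\in[1,\infty]$.
\end{cor}

\begin{rem}
For $d\ge2$, Theorem \ref{thm:main} contains the three main theorems of \cite{KS}. Of the hypotheses of their Theorem 2.1, only evenness and $\nabla K\in L^d$ remain. In their Theorem 2.3 smallness is no longer needed if $K$ is even. For other $K$, that theorem follows from (i), (iii) and the decay estimate \cite[Theorem 4.11]{KS}. Further examples are $K=\frac\chi2\log(1+|x|^2)$ for all $\chi M<2d$, and the attractive Newtonian kernel in $d\ge3$, for which every bounded solution is asymptotically Gaussian.
\end{rem}

\subsection{Sharpness of the assumptions}

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(i)] If $K$ has a logarithmic tail of strength $\chi$ and $\chi M\ge2d$, then no solution satisfies $\|u(t)\|_\infty=O(t^{-d/2})$.
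\item[(ii)] Whenever $\chi M\ge d$, there is a smooth, Lipschitz, radially increasing kernel with a logarithmic tail of strength $\chi$ that admits a bounded stationary solution of mass $M$.
\item[(iii)] Let $|x||\nabla K|\in L^\infty$ and $\chi M<2d$. If a single solution satisfies \eqref{asym}, then $K$ has a logarithmic tail of strength $\chi$.
\end{enumerate}
\end{theorem}

Hence, for even kernels with $|\nabla K|\le C/(1+|x|)$, Gaussian asymptotics in all $L^p$ holds for one solution if and only if it holds for all, if and only if $\sqrt s\,\|e^{s\Delta}\nabla K\|_\infty\to0$. Remark \ref{rem:periodic} shows that (T2) cannot be dropped in general. We do not know whether evenness is needed in Theorem \ref{thm:main}(ii), and we do not treat $d=1$.

\begin{rem}
The proof has three parts. First we study the logarithmic kernel by comparing rearrangements, a method due to \cite{DNR} for $d=2$; see also \cite{Na,KY}. The idea of combining it with the second moment to identify the solution emanating from a Dirac mass comes from the work \cite{GGL} on the vorticity equation. We make it quantitative, and this yields the rate $t^{-1/2}$. Next we show that the remainder $R$ is a small perturbation at large scales, although its rescaled gradient may be large. We iterate over dyadic scales in the spirit of \cite{BKL}. Finally, a truncated free energy, finite without any moment, shows that a bounded solution which does not spread produces a stationary state. Such states are excluded by extending an observation of \cite{CDP} on bounded kernels.
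\end{rem}

\section{Preliminary properties of solutions}

We write $L(x)=\log|x|$ and $P_s=e^{s\Delta}$. Let $X=L^1\cap L^\infty$ with the maximum of the two norms, and let $Z=L^1+L^\infty$. Then $\|k*f\|_\infty\le\|k\|_Z\|f\|_X$ and $\nabla L\in Z$. A solution on $[0,T)$ is a function $u$, locally bounded in time with values in $X$, such that
\begin{equation}\label{duhamel}
u(t)=P_tu_0+B(u,u)(t),\qquad B(u,v)(t)=\int_0^t\nabla\cdot P_{t-s}(u\,\nabla K*v)(s)\d s .
\end{equation}
A solution on $(0,\infty)$ is a solution on each $[t_0,\infty)$, $t_0>0$.

We use the standard local theory; compare \cite[Section 3]{KS} and \cite[Section 2]{CGYZ}. The solution is unique and nonnegative, has mass $M$, and continues as long as $\|u(t)\|_\infty$ stays bounded. For $t>0$ it is smooth with values in every $W^{k,1}\cap W^{k,\infty}$, because derivatives of $\nabla K*u$ can be placed on $u$. The function $u_\lambda(x,t)=\lambda^du(\lambda x,\lambda^2t)$ solves the equation with kernel $K_\lambda=K(\lambda\,\cdot)$.

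For $\nabla R\in Z$ put
\[
\delta(R,\tau)=\sup_{0<s\le\tau}\sqrt s\,\|P_s\nabla R\|_Z\le\sqrt\tau\,\|\nabla R\|_Z .
\]

\begin{lemma}\label{lem:local}
There are $c_0,C_0>0$, depending only on $d$, with the following property. If $\delta(K,\tau)\|u_0\|_X\le c_0$, then $u$ exists on $[0,\tau]$, and for $0<t\le\tau$ and every $R$ with $\nabla R\in Z$,
\[
\|u(t)\|_X+\sqrt t\,\|\nabla u(t)\|_X\le C_0\|u_0\|_X,\qquad
\sqrt t\,\|\nabla R*u(t)\|_\infty\le C_0\,\delta(R,\tau)\|u_0\|_X .
\]
\end{lemma}

\begin{proof}
Define
\[
|f|_t=\|f\|_X+t^{3/4}\sup_{r>0}r^{1/4}\|\Delta P_rf\|_X,\qquad \|u\|_Y=\sup_{0<t\le\tau}|u(t)|_t,
\]
and $D_hf=f(\cdot+h)-f$. The identity
\begin{equation}\label{repr}
f=P_tf-\int_0^tP_{r/2}\,\Delta P_{r/2}f\d r
\end{equation}
gives $\|\nabla f\|_X\le Ct^{-1/2}|f|_t$. Hence $\|D_hf\|_X\le C|h|^{1/2}t^{-1/4}|f|_t$.

Let $\delta=\delta(R,\tau)$. For $r\le\tau$ we have
\[
\|P_r\nabla R\|_Z\le\delta r^{-1/2},\qquad \|D_hP_r\nabla R\|_Z\le C\delta r^{-1/2}\min(1,|h|r^{-1/2}).
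\]
Convolve \eqref{repr} with $\nabla R$ and let the outer heat operators act on $\nabla R$. Since $\int_0^\infty r^{-3/4}\min(1,|h|r^{-1/2})\d r=C|h|^{1/2}$, we find
\begin{equation}\label{conv}
\|\nabla R*f\|_\infty\le C\delta t^{-1/2}|f|_t,\qquad \|D_h\nabla R*f\|_\infty\le C\delta|h|^{1/2}t^{-3/4}|f|_t .
\end{equation}

Now take $R=K$ and $\|u\|_Y=\|v\|_Y=1$. The flux $F=u\,\nabla K*v$ satisfies $\|F(s)\|_X\le C\delta s^{-1/2}$ and $\|D_hF(s)\|_X\le C\delta|h|^{1/2}s^{-3/4}$. The first bound gives $\|B(u,v)(t)\|_X\le C\delta$. Since $\nabla^3G$ has mean zero, the second gives
\[
\|\Delta P_rB(u,v)(t)\|_X\le C\delta\int_0^t(t-s+r)^{-5/4}s^{-3/4}\d s\le C\delta\,r^{-1/4}t^{-3/4}.
\]
So $B$ has norm at most $C\delta(K,\tau)$ on $Y$. Also $|P_tu_0|_t\le C\|u_0\|_X$. The contraction principle solves \eqref{duhamel} with $\|u\|_Y\le C\|u_0\|_X$, and the assertions follow from the estimates above.
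\end{proof}

In particular, a bounded solution satisfies $\sup_{t\ge1}\|\nabla u(t)\|_X<\infty$.

\begin{lemma}\label{lem:rescaled}
Let $K=\chi L+R$ have a logarithmic tail of strength $\chi$. Then $\eps(\lambda):=\sup_\tau\delta(R_\lambda,\tau)\to0$ as $\lambda\to\infty$. For each $A>0$ there are $\tau,\lambda_1>0$ such that, for $\lambda\ge\lambda_1$, any solution with kernel $K_\lambda$ and $\|u_0\|_X\le A$ exists on $[0,\tau]$ and satisfies there
\[
\|u(t)\|_X+\sqrt t\,\|\nabla u(t)\|_X\le C_0A,\qquad \sqrt t\,\|\nabla R_\lambda*u(t)\|_\infty\le C_0A\,\eps(\lambda).
\]
\end{lemma}

\begin{proof}
By scaling, $\eps(\lambda)=\sup_{s>0}\sqrt s\,\|(P_s\nabla R)(\lambda\,\cdot)\|_Z$. Let $\lambda\ge1$ and $0<a<b$. The range $s\le a$ contributes at most $\sqrt a\,\|\nabla R\|_Z$. By (T1), the range $s\ge b$ contributes little if $b$ is large. The remaining range contributes at most $\sqrt b\,\|(P_a\nabla R)(\lambda\,\cdot)\|_Z$. This tends to $0$ as $\lambda\to\infty$, because $P_a\nabla R$ is bounded and, by (T2), vanishes at infinity. The rest is Lemma \ref{lem:local}, since $\delta(K_\lambda,\tau)\le|\chi|\sqrt\tau\,\|\nabla L\|_Z+\eps(\lambda)$.
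\end{proof}

We write $\mu_2(t)=\int|x|^2u(x,t)\d x$.

\begin{lemma}\label{lem:virial}\leavevmode
\begin{enumerate}
\item[(i)] If $K=\chi L$, then $\mu_2(t)=\mu_2(0)+(2d-\chi M)Mt$. This also holds if the initial value is a measure attained narrowly.
\item[(ii)] If $K$ is even, $|x||\nabla K|\in L^\infty$, and $0\le\rho\in X$ is a stationary solution of mass $m$, then $2dm=\iint(x-y)\cdot\nabla K(x-y)\rho(x)\rho(y)\d x\d y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty$ with $0\le\phi\le|x|^2$ and $\phi=|x|^2$ near $0$, and put $\phi_n=n^2\phi(\cdot/n)$. By symmetry,
\[
\frac{d}{dt}\int\phi_nu=\int u\,\Delta\phi_n-\frac12\iint(\nabla\phi_n(x)-\nabla\phi_n(y))\cdot\nabla K(x-y)\,u(x)u(y).
\]
The Hessians of $\phi_n$ are uniformly bounded, so dominated convergence gives both claims.
\end{proof}

\section{Self-similar solutions for the logarithmic kernel}

In this section $K=\chi L$. Except in Proposition \ref{prop:dirac}, we assume $\chi M<2d$.

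\subsection{Self-similar variables and the profile}
The function $W(\xi,s)=t^{d/2}u(\sqrt t\,\xi,t)$, where $s=\log t$, solves
\begin{equation}\label{FP}
W_s=\nabla\cdot\big(\nabla W+\tfrac12\xi W+\chi W\,\nabla L*W\big).
\end{equation}
Let $\mathcal X_M$ be the set of $f\ge0$ of mass $M$ with $\int f(|\xi|^2+|\log f|)<\infty$. Put
\[
I(f)=\iint\log|\xi-\xi'|f(\xi)f(\xi'),\qquad \F[f]=\int f\log f+\frac14\int|\xi|^2f+\frac\chi2I(f),
\]
and $H(f|g)=\int f\log(f/g)$. The inequality $ab\le a\log a+e^b$ and the local integrability of $1/|\xi|$ give
\begin{equation}\label{locallog}
\sup_\xi\int_{|\xi-\xi'|<1}\big|\log|\xi-\xi'|\big|f(\xi')\d\xi'\le C+\int f|\log f| .
\end{equation}
Thus $|L*f|\le C_f\log(2+|\xi|)$ for $f\in\mathcal X_M$. Let $\pi_f\in\mathcal X_M$ be the multiple of $\exp(-|\xi|^2/4-\chi L*f)$ with mass $M$. Expanding the quadratic form $I$, we get
\begin{equation}\label{expand}
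\F[g]-\F[f]=H(g|\pi_f)-H(f|\pi_f)+\tfrac\chi2I(g-f),\qquad f,g\in\mathcal X_M .
\end{equation}
We use two classical inequalities. The first is the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}: $\int f\log f+\frac dMI(f)\ge-C(d,M)$ on $\mathcal X_M$. The second is (see \cite[Lemma 6.10]{KS})
\begin{equation}\label{negative}
I(h)\le0\quad\text{if }h\in L^1\cap L^2,\quad \int h=0,\quad \int|h|\log(2+|\xi|)<\infty .
\end{equation}

\begin{prop}\label{prop:profile}
The functional $\F$ has a radial minimizer $\Phi=e^{-\psi}$ on $\mathcal X_M$. It is a Schwartz function, $\Phi=\pi_\Phi$, and $\nabla^2\psi$ is bounded. If $\chi\ge0$ or $d=2$, it can be chosen radially nonincreasing.
\end{prop}

\begin{proof}
If $\chi>0$, the logarithmic HLS inequality gives $\F\ge(1-\frac{\chi M}{2d})\int f\log f+\frac14\int|\xi|^2f-C$. If $\chi\le0$, we use $I(f)\le M\int f\log(1+|\xi|^2)$. Also $\int f(\log f)_-\le\eps\int|\xi|^2f+C_\eps$. In both cases $\int f(|\xi|^2+|\log f|)$ is therefore bounded along a minimizing sequence, and a subsequence converges weakly in $L^1$.

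Along this subsequence $I$ converges. Indeed, large distances are controlled by the second moment. Splitting one factor $f$ at height $N$ and using \eqref{locallog}, we see that the region $|\xi-\xi'|<r$ contributes at most $C/\log N+NM\int_{|\xi|<r}|L|$. The other terms of $\F$ are lower semicontinuous, so a minimizer $\Phi$ exists.

Apply \eqref{expand} with $f=\Phi$ and $g=(1-\theta)\Phi+\theta\pi_\Phi$. Convexity gives $0\le-\theta H(\Phi|\pi_\Phi)+O(\theta^2)$, so $\Phi=\pi_\Phi$. Hence $\Phi\le Ce^{-|\xi|^2/5}$, and the regularity follows by differentiating $\nabla\psi=\xi/2+\chi\nabla L*\Phi$.

If $\chi\ge0$, the Riesz rearrangement inequality, applied to $\log_+(N/|\xi|)$ with $N\to\infty$, lets us replace $\Phi$ by its symmetric decreasing rearrangement. If $\chi<0$, the minimizer is unique by \eqref{expand} and \eqref{negative}, hence radial. If in addition $d=2$, then $\Delta\psi=1+2\pi\chi\Phi$ is smallest at the minimum point of $\psi$, where it is nonnegative. So $\psi$ is radial and subharmonic, hence nondecreasing.
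\end{proof}

We fix such a profile. It is a stationary solution of \eqref{FP}, so $U=t^{-d/2}\Phi(x/\sqrt t)$ is a solution with initial value $M\delta_0$.

\subsection{Comparison of concentrations}
For $f\ge0$ let $Q_f(m)=\sup_{|E|=m}\int_Ef=\int_0^mf^*$, where $f^*$ is the decreasing rearrangement of $f$.

\begin{lemma}\label{lem:compare}
Let $V=U$ if $\chi\ge0$ or $d=2$, and $V=MG$ otherwise. Then $Q_{u(t)}\le Q_{V(t)}$ for $t>0$. In particular, $u$ is global and
\begin{equation}\label{puredecay}
\|u(t)\|_\infty\le C_*t^{-d/2},\qquad C_*=C_*(d,\chi,M).
\end{equation}
\end{lemma}

\begin{proof}
We work on an interval $(0,T]$ on which $u$ is bounded. The function $\Gamma(t)=\sup_{m\ge0}(Q_{u(t)}-Q_{V(t)})(m)$ is nonnegative and continuous. Moreover $\Gamma(0+)=0$, because $Q_{u(t)}(m)\le\min(Cm,M)$ and $Q_{V(t)}(m)\to M$ for each $m>0$.

Fix $t$ with $\Gamma(t)>0$. The masses agree, so the supremum is attained at some $m\in(0,\infty)$. Both rearrangements are continuous, hence $u^*(m)=V^*(m)=:k>0$. Choose a set $E$ with $|E|=m$ and $\{u>k\}\subset E\subset\{u\ge k\}$. Let $E^\#$ be the centered ball of volume $m$. Then $\Gamma(t')\ge\int_Eu(t')-\int_{E^\#}V(t')$, with equality at $t'=t$. So the upper left Dini derivative satisfies
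\begin{equation}\label{dini}
D^-\Gamma(t)\le\int_Eu_t-\int_{E^\#}V_t .
\end{equation}

Let $g\ge0$ be radially nonincreasing. Then so is $g*1_{E^\#}$. With $u^\#$ the symmetric decreasing rearrangement of $u$, the Riesz inequality and the layer-cake formula give
\begin{equation}\label{riesz}
\int_Eg*u\le\int(g*1_{E^\#})\,u^\#\le\int_{E^\#}g*V+\Gamma\,\|g*1_{E^\#}\|_\infty .
\end{equation}
For $g=G(\cdot,h)$ this yields $\int_EP_hu-\int_{E^\#}P_hV\le\Gamma$, with equality at $h=0$. Therefore $\int_E\Delta u\le\int_{E^\#}\Delta V$.

For a smooth field $b$ we have $\int_E\nabla\cdot(ub)=k\int_E\nabla\cdot b$. This is because $(u-k)_+b$ is Lipschitz with compact support, and $\nabla u=0$ a.e.\ on $\{u=k\}$. The same identity holds for $V$ on $E^\#$. If $V=MG$, then $\chi<0$ and \eqref{dini} gives $D^-\Gamma\le\chi k\int_E\Delta L*u\le0$. If $V=U$, it gives
\[
D^-\Gamma\le\chi k\Big(\int_E\Delta L*u-\int_{E^\#}\Delta L*U\Big).
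\]
For $d=2$ the right-hand side equals $2\pi\chi k\Gamma$. For $d\ge3$ and $\chi\ge0$, apply \eqref{riesz} with $g=\Delta L=(d-2)|x|^{-2}$. Since $km\le M$, the right-hand side is at most $Ckm^{1-2/d}\Gamma\le Ck^{2/d}\Gamma$. As $k\le\|u(t)\|_\infty$, we always have $D^-\Gamma\le C_T\Gamma$. Hence $\Gamma\equiv0$. Letting $m\to0$ gives $\|u(t)\|_\infty\le\|V(t)\|_\infty$.
\end{proof}

\subsection{Entropy estimates and uniqueness}

\begin{prop}\label{prop:entropy}
There are $C,\gamma>0$, depending only on $d,\chi,M$, such that
\[
\|u(t)-U(t)\|_1\le C(\mu_2(0)/t)^\gamma\qquad\text{for all }t>0 .
\]
If $\chi\ge0$ or $d=2$, one can take $\gamma=\frac12$.
\end{prop}

\begin{proof}
We may assume $t\ge\mu_2(0)$. By the Csisz\'ar--Kullback--Pinsker inequality, it suffices to prove $H(W|\Phi)\le C(\mu_2(0)/t)^{2\gamma}$. Lemma \ref{lem:virial} gives
\begin{equation}\label{excess}
\int|\xi|^2(W-\Phi)=\mu_2(0)/t .
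\end{equation}

\emph{Case 1: $\chi\ge0$ or $d=2$.} Here $Q_W\le Q_\Phi$ and the masses are equal. By the Hardy--Littlewood--P\'olya inequality, $\int W\log W\le\int\Phi\log\Phi$. Moreover, $D(r):=\int_{|\xi|>r}(W-\Phi)\ge0$. Since $\psi'(r)\le Cr$,
\[
H(W|\Phi)\le\int\psi\,(W-\Phi)=\int_0^\infty\psi'(r)D(r)\d r\le C\int_0^\infty rD(r)\d r=\frac{C\mu_2(0)}{2t}.
\]

\emph{Case 2: $\chi<0$.} We follow the convexity argument of \cite{Ch,NWS}. By \eqref{expand} and \eqref{negative},
\[
H(W|\Phi)\le\F[W]-\F[\Phi]\le H(W|\pi_W).
\]
The usual dissipation identity (see \cite[Lemma 6.7]{KS}) reads $\frac{d}{ds}\F[W]=-\int W|\nabla\log(W/\pi_W)|^2$. By \eqref{puredecay}, the function $v=\chi L*W$ is Lipschitz uniformly in $s$. So for a fixed large $a$ we have $\|\nabla^2P_av\|_\infty\le\frac14$ and $\|v-P_av\|_\infty\le C$. The Bakry--\'Emery and Holley--Stroock criteria \cite[Chapter 5]{BGL} then give, uniformly in $s$,
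\[
2\gamma H(W|\pi_W)\le\int W|\nabla\log(W/\pi_W)|^2 .
\]
Hence $t^{2\gamma}(\F[W]-\F[\Phi])$ is nonincreasing. At $t=\mu_2(0)$ we have $\F[W]\le C$, by \eqref{puredecay} and \eqref{excess}. The claim follows.
\end{proof}

\begin{prop}\label{prop:dirac}
Let $\chi\in\R$, and let $v\ge0$ be a solution on $(0,\infty)$ with $v(t)\to M\delta_0$ narrowly as $t\to0$. Then $\chi M<2d$ and $v=U$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:virial}, $0<\int|x|^2v(t)=(2d-\chi M)Mt$. Proposition \ref{prop:entropy}, applied to $v(\cdot+t_0)$, gives $\|v(t+t_0)-U(t)\|_1\le C(t_0/t)^\gamma$. Let $t_0\to0$.
\end{proof}

\section{Decay of solutions}

In this section $K=\chi L+R$ has a logarithmic tail of strength $\chi$.

\subsection{Decay from one diffuse state}

\begin{prop}\label{prop:decay}
If $\chi M<2d$, there is $\eps_0(K,M)>0$ such that $\|u_0\|_\infty\le\eps_0$ implies that $u$ is global and $\|u(t)\|_\infty\le Ct^{-d/2}$.
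\end{prop}

\begin{proof}
\emph{Step 1. One scale.} We find $A,T,\lambda_0$ with the following property. If $\lambda\ge\lambda_0$ and $w$ is a solution with kernel $K_\lambda$, mass $M$ and $\|w(0)\|_\infty\le1$, then
\begin{equation}\label{onescale}
\|w(t)\|_X\le A\quad\text{on }[0,T],\qquad \|w(T)\|_\infty\le2^{-d}.
\end{equation}
Let $v$ be the solution with kernel $\chi L$ and $v(0)=w(0)$. By Lemma \ref{lem:local} and \eqref{puredecay}, $\sup_t\|v(t)\|_X\le A-1$ for some $A=A(d,\chi,M)$. Define $T$ by $C_*T^{-d/2}=2^{-d-1}$. Take $\tau$ and $\lambda\ge\lambda_1$ from Lemma \ref{lem:rescaled}.

Suppose that $\|w\|_X\le A$ on $[0,T_1]$, where $0\le T_1\le T$. Apply Lemma \ref{lem:rescaled} starting from the times $(t-\tau)_+$. It shows that $w$ exists on $[0,T_1+\tau]$, with $\|w\|_X\le C_0A$ and $\|\nabla R_\lambda*w(t)\|_\infty\le C\eps(\lambda)\min(t,\tau)^{-1/2}$. Subtracting the Duhamel formulas, we obtain
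\[
\|(w-v)(t)\|_X\le C\eps(\lambda)+C\int_0^t(t-s)^{-1/2}\|(w-v)(s)\|_X\d s,
\]
where $C$ depends only on $d,\chi,M$. By the singular Gr\"onwall inequality, $\|w-v\|_X\le C'\eps(\lambda)\le2^{-d-1}$ on $[0,T_1+\tau]$ for all $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $T_1$ and $w$. In particular $\|w\|_X\le A$ on this longer interval. Finitely many such steps from $T_1=0$ prove \eqref{onescale}.

\emph{Step 2. Iteration.} Put $\eps_0=\lambda_0^{-d}$, $\ell_j=2^j\lambda_0$, $t_0=0$ and $t_{j+1}=t_j+T\ell_j^2$. By induction, \eqref{onescale} applies to $\ell_j^du(\ell_jx,t_j+\ell_j^2t)$ for every $j\ge0$. Thus $\|u(t)\|_\infty\le A\ell_j^{-d}$ on $[t_j,t_{j+1}]$. Since $t_{j+1}\le\frac43T\ell_j^2$, the proof is complete.
\end{proof}

\subsection{Bounded solutions that do not decay}

\begin{prop}\label{prop:steady}
Let $K$ be even, and let $u$ be a bounded solution with $\inf_t\|u(t)\|_\infty>0$. Then there is a Lipschitz function $0\le\rho\in X$ of mass $m\in(0,M]$ such that
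\begin{equation}\label{zeroflux}
\nabla\rho+\rho\,\nabla K*\rho=0 .
\end{equation}
Moreover, $\chi m\ge d$.
\end{prop}

\begin{proof}
\emph{Step 1. Localization of the force.} For each $\eta>0$ there is a field $g\in C_c(\R^d;\R^d)$ such that
\begin{equation}\label{localize}
\|\nabla K*f-g*f\|_\infty\le\eta\,(\|f\|_X+\|\nabla f\|_X).
\end{equation}
Indeed, $\|\nabla K*(f-P_rf)\|_\infty\le C\sqrt r\,\|\nabla f\|_X$, while $P_r\nabla K$ is continuous and vanishes at infinity by (T2).

\emph{Step 2. A truncated free energy.} Let $b=\nabla K*u$ and $J=\nabla u+ub$. Then $u_t=\nabla\cdot J$, and $u,\nabla u,J$ are bounded in $X$ for $t\ge1$. For $\sigma>0$ the kernel
\[
K^\sigma=K-P_\sigma K=-\int_0^\sigma\nabla\cdot P_r\nabla K\d r
\]
is even and belongs to $Z$. Hence, for $0<a\le1$,
\[
E(t)=\int(u+a)\log\Big(1+\frac ua\Big)+\frac12\int u\,K^\sigma*u
\]
is a bounded function of $t$. Its derivative is
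\[
E'=-\int\frac{\nabla u\cdot J}{u+a}-\int(b-P_\sigma b)\cdot J
=-\int\frac{|J|^2}{u+a}-\int\frac{a\,b\cdot J}{u+a}+\int P_\sigma b\cdot J .
\]
Given $\eta$, use (T1) to choose $\sigma$ with $\|P_\sigma b\|_\infty\le M\|P_\sigma\nabla K\|_\infty\le\eta$. In the middle term replace $b$ by $g*u$, using \eqref{localize}. For $t\ge1$ and small $a$, Young's inequality gives
\[
E'\le-\frac12\int\frac{|J|^2}{u+a}+\frac a2M^2\|g\|_2^2+C\eta\le-c\|J\|_2^2+C'\eta ,
\]
with $c,C'>0$ independent of $\eta$. Since $E$ is bounded and $\eta$ is arbitrary, $\|J(t_n)\|_2\to0$ along some sequence $t_n\to\infty$.

Let $x_n$ be a maximum point of $u(t_n)$. A subsequence of $\rho_n=u(\cdot+x_n,t_n)$ converges locally uniformly to some $\rho$ with $\rho,\nabla\rho\in X$, $\rho(0)>0$ and mass $m\le M$. By \eqref{localize}, $\nabla K*\rho_n\to\nabla K*\rho$ locally uniformly. This proves \eqref{zeroflux}.

\emph{Step 3. The mass of $\rho$.} Since $|\nabla\rho|\le C\rho$, the function $\rho$ is positive. Thus $V=-\log\rho$ is Lipschitz, with $\nabla V=\nabla K*\rho$, and
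\[
s\frac{d}{ds}P_sV(0)=\int s\,(\Delta P_sK)(-y)\,\rho(y)\d y .
\]
By (T1), $s\Delta P_sR\to0$ uniformly as $s\to\infty$. Next, $s\Delta P_sL(y)=(\Delta P_1L)(y/\sqrt s)$ is bounded. It tends pointwise to $(\Delta P_1L)(0)$, which equals $\frac12$ because $P_sL(0)=\frac12\log s+\text{const}$. Hence $P_sV(0)=(\frac{\chi m}2+o(1))\log s$. On the other hand, Jensen's inequality gives
\[
P_sV(0)\ge-\log P_s\rho(0)\ge\tfrac d2\log(4\pi s)-\log m .
\]
So $\chi m\ge d$.
\end{proof}

\section{Self-similar asymptotics}

\begin{prop}\label{prop:converge}
Let $K$ have a logarithmic tail of strength $\chi\in\R$. If $u$ is global and $\|u(t)\|_\infty\le Ct^{-d/2}$, then $\chi M<2d$ and \eqref{asym} holds.
\end{prop}

\begin{proof}
The functions $u_\lambda$ obey the same bound. By Lemma \ref{lem:rescaled}, for each $t_0>0$,
\begin{equation}\label{uniform}
\limsup_{\lambda\to\infty}\,\sup_{t\ge t_0}\|\nabla u_\lambda(t)\|_X<\infty,\qquad
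\lim_{\lambda\to\infty}\,\sup_{t\ge t_0}\|\nabla R_\lambda*u_\lambda(t)\|_\infty=0 .
\end{equation}
Taking $t=1$ and scaling back, we get $\|\nabla K*u(t)\|_\infty\le Ct^{-1/2}$ for large $t$, and hence for all $t>0$. This bound is scale invariant. Therefore, for $\phi\in C_b^2$ and $0\le t'<t$,
\begin{equation}\label{weakcont}
\Big|\int\phi\,(u_\lambda(t)-u_\lambda(t'))\Big|\le M\|\Delta\phi\|_\infty(t-t')+C\|\nabla\phi\|_\infty(\sqrt t-\sqrt{t'}).
\end{equation}
We have $u_\lambda(0)\to M\delta_0$ narrowly. So \eqref{weakcont}, with $t'=0$ and dilated cut-off functions $\phi$, shows that the family $u_\lambda(t)$ is tight for $\lambda\ge1$ and bounded $t$. By \eqref{uniform}, it is relatively compact in $X$ for large $\lambda$ and $t$ in a compact subset of $(0,\infty)$.

Together with \eqref{weakcont}, this shows that any sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda(t)\to v(t)$ in $X$ for every $t>0$. By \eqref{uniform} we can pass to the limit in the Duhamel formula starting from any $t_0>0$. So $v$ is a solution with kernel $\chi L$. By \eqref{weakcont}, $v(t)\to M\delta_0$ as $t\to0$. Proposition \ref{prop:dirac} gives $\chi M<2d$ and $v=U$. Thus $u_\lambda(1)\to\Phi$ in $X$, which is \eqref{asym}.
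\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Combine Propositions \ref{prop:profile}, \ref{prop:dirac} and \ref{prop:converge} with \eqref{puredecay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Propositions \ref{prop:decay} and \ref{prop:converge}.

(ii) Suppose that \eqref{asym} fails. By (i), $\|u(t)\|_\infty>\eps_0$ for all $t$. Proposition \ref{prop:steady} then yields a stationary solution of mass $m\in(0,M]$ with $\chi m\ge d$. This is impossible if $\chi M<d$. Under \eqref{virialcond}, it contradicts Lemma \ref{lem:virial}(ii).

(iii) We use Moser iteration. On a compact interval of existence let $N=\sup_t\|u\|_\infty$ and $b=\sup_t\|\nabla K_2*u\|_\infty$. The $L^d$ part of $\nabla K_2$ can be made arbitrarily small, so $b\le\eps N^{1/d}+C_\eps$ for each $\eps>0$. For $p\ge2$ and $w=u^{p/2}$, the sign of $\Delta K_1$ gives
\[
\frac{d}{dt}\|w\|_2^2\le-\frac{4(p-1)}p\|\nabla w\|_2\Big(\|\nabla w\|_2-\frac p2\,b\,\|w\|_2\Big).
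\]
By Nash's inequality, this is negative when $\|w\|_2^2>(Cpb)^d\|w\|_1^2$. Hence $N_p=\sup_t\|u\|_p^p$ satisfies
\[
N_p\le\max\{M\|u_0\|_\infty^{p-1},\ (Cpb)^dN_{p/2}^2\}.
\]
Iterating over $p=2^j$ from $N_1=M$, we get $N\le C_d\max\{\|u_0\|_\infty,Mb^d\}$. For small $\eps$ this bounds $N$ independently of the interval.
\end{proof}

\section{Optimal rate of convergence}

We prove Theorem \ref{thm:rate}, so that $K=\chi L$ again. It is enough to prove \eqref{rate} for $p=1$, because $z=u-U$ satisfies
\begin{equation}\label{smoothing}
t^{d/2}\|z(2t)\|_\infty\le C\sup_{t\le t'\le2t}\|z(t')\|_1 .
\end{equation}
To see this, rescale to $t=1$. On $[1,2]$ we have $z_t-\Delta z=\chi\nabla\cdot(z\,\nabla L*u+U\,\nabla L*z)$. By \eqref{puredecay}, the flux is bounded in each $L^q$ by $C(\|z\|_q+\|z\|_1)$. The Duhamel formula thus improves an $L^q$-bound to an $L^r$-bound on a smaller time interval whenever $0\le\frac1q-\frac1r<\frac1d$. Finitely many steps give \eqref{smoothing}.

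If $d=2$ or $\chi\ge0$, Proposition \ref{prop:entropy} now gives \eqref{rate} with $\Lambda=\frac12$. The solution $U(x-x_0,t+1)$, with $x_0\ne0$, shows that this is optimal. For the rest of the section let $d\ge3$ and $\chi<0$.

\subsection{The spectral gap}
The following Hilbert structure is the one used for $d=2$ in \cite{CD,Li}. Let $\|\cdot\|$ be the norm of $L^2(\Phi)$, and let $\mathcal H$ be the subspace where $\int f\Phi=0$. Put
\[
\A f=f+\chi L*(\Phi f),\qquad \langle f,g\rangle=\int\Phi\,g\,\A f .
\]
Since $d\ge3$, the function $|x|^{-2}*\Phi$ is bounded. The Cauchy--Schwarz and Minkowski inequalities give
\begin{equation}\label{bounds}
\|\A f\|+\|\nabla L*(\Phi f)\|_\infty\le C\|f\|,\qquad \|\nabla L*h\|\le C\|h\|_1 .
\end{equation}
By \eqref{negative}, $\|f\|^2\le\langle f,f\rangle\le C\|f\|^2$ on $\mathcal H$. Define
\begin{equation}\label{gap}
\Lambda=\inf\big\{\|\nabla\A f\|^2:\ f\in\mathcal H\cap H^1(\Phi),\ \langle f,f\rangle=1\big\}.
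\end{equation}
The embedding $H^1(\Phi)\subset L^2(\Phi)$ is compact, because $|\nabla\psi|\to\infty$ and $\Delta\psi$ is bounded. So the infimum is attained at some $\varphi$, and $\int\Phi\,\nabla\A\varphi\cdot\nabla\A f=\Lambda\langle\varphi,f\rangle$ for all $f\in\mathcal H\cap H^1(\Phi)$. If $\A\varphi$ were constant, $\langle\varphi,\varphi\rangle$ would vanish; hence $\Lambda>0$. The function $f=\partial_1\psi$ satisfies $\A f=\xi_1/2$, so $\|\nabla\A f\|^2=M/4$ and $\langle f,f\rangle=M/2$. Hence $\Lambda\le\frac12$.

\subsection{The upper bound}
Put $h=W-\Phi$, $w=\chi\nabla L*h$ and $b=\nabla\psi+w$. Then \eqref{FP} becomes
\[
h_s=\nabla\cdot(\nabla h+hb+\Phi w).
\]
By Proposition \ref{prop:entropy} and \eqref{smoothing}, $\|w(s)\|_\infty\le Ce^{-\gamma s}$ for $s\ge0$. We may assume $\gamma\le\frac14$.

As $h/\Phi$ need not lie in $L^2(\Phi)$, we split off its tail by a standard device; compare \cite{EM}. Let $\omega=1+|\xi|^2$. Since $b-\xi/2$ is bounded, there is $0\le\zeta\in C_c^\infty$ with $\Delta\omega-b\cdot\nabla\omega-\zeta\omega\le-\frac34\omega$. Let $h_1$ solve
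\[
\partial_sh_1=\nabla\cdot(\nabla h_1+h_1b)-\zeta h_1,\qquad h_1(0)=h(0).
\]
Kato's inequality gives $\int\omega|h_1|\le Ce^{-3s/4}$. Local parabolic estimates then give $\|\zeta h_1\|_\infty\le Ce^{-3s/4}$.

Write $h-h_1=\Phi g$. Then $g(0)=0$ and
\[
\Phi g_s=\nabla\cdot\big(\Phi(\nabla g+gw+w)\big)+\zeta h_1 .
\]
With the bounded field $w$ regarded as given, this linear problem has a variational solution in $C_sL^2(\Phi)\cap L^2_{s,\mathrm{loc}}H^1(\Phi)$. By uniqueness of integrable solutions, that solution is $g$. Write $g=f+m(s)$ with $f\in\mathcal H$. Then $m=-M^{-1}\int h_1$, $m'=M^{-1}\int\zeta h_1$, and
\begin{equation}\label{feq}
\Phi f_s=\nabla\cdot\big(\Phi(\nabla\A f+fw+r_1)\big)+\Phi r_0 ,
\end{equation}
where $r_1=mw+\chi\nabla L*(h_1+m\Phi)$ and $r_0=\zeta h_1/\Phi-m'$. By \eqref{bounds}, $\|r_0\|+\|r_1\|\le Ce^{-3s/4}$.

Let $y=\langle f,f\rangle$ and $D=\|\nabla\A f\|^2\ge\Lambda y$. Testing \eqref{feq} with $\A f$ gives
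\[
\tfrac12y'\le-D+Ce^{-\gamma s}D+Ce^{-3s/4}\sqrt D\le-(1-C'e^{-\gamma s})D+C'e^{-5s/4}.
\]
For large $s$ we may replace $D$ by $\Lambda y$. Since $2\Lambda<\frac54$, Gr\"onwall's inequality yields $y\le Ce^{-2\Lambda s}$. Thus $\|h(s)\|_1\le Ce^{-\Lambda s}$, which proves \eqref{rate}.

\subsection{The lower bound}
Choose a bounded $f_0\in\mathcal H$ with $\langle f_0,\varphi\rangle=1$, and let $W(0)=\Phi(1+\eps f_0)$. As above, $f=h/\Phi$ is a variational solution of \eqref{feq}, now with $r_0=r_1=0$. Moreover $\|w\|_\infty\le C\sqrt y$ by \eqref{bounds}. Hence $\frac12y'\le-(1-C\sqrt y)D$. For small $\eps$ this gives $y\le C\eps^2e^{-2\Lambda s}$.

Testing with $\A\varphi$ shows that $a=\langle f,\varphi\rangle=\int h\,\A\varphi$ satisfies $|a'+\Lambda a|\le Cy$. So $a\ge\frac\eps2e^{-\Lambda s}$ if $\eps$ is small. If $\phi\in C_c$ is close enough to $\A\varphi$ in $L^2(\Phi)$, then $\int h\phi\ge\frac\eps4e^{-\Lambda s}$. Thus $\|h(s)\|_p\ge ce^{-\Lambda s}$ for all $p$. This solution starts at $t=1$. Shifting it to start at $t=0$ changes the left-hand side of \eqref{rate} only by $O(1/t)$.

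\subsection{Strong repulsion}
Dividing $u$ by $M$, we may assume $M=1$ and $\chi=-\beta$. Let $\beta\ge2d$. Below, constants depend only on $d$.

By Lemma \ref{lem:virial}, $\int|\xi|^2\Phi=2d+\beta$. Also $\int\Phi\,\Delta\psi=\int\Phi|\nabla\psi|^2\ge0$ and $\Delta\psi=\frac d2-\beta(d-2)|x|^{-2}*\Phi$. Therefore
\begin{equation}\label{rieszenergy}
\iint|\xi-\xi'|^{-2}\Phi(\xi)\Phi(\xi')\le\frac3{2\beta}.
\end{equation}
These two facts show that at least half of the mass lies in the shell $\sqrt\beta/10\le|\xi|\le3\sqrt\beta$.

Given $0\ne g\in\mathcal H\cap H^1(\Phi)$, the Riesz representation theorem gives $f\in\mathcal H$ with $\A f=g+\text{const}$. Then $f\in H^1(\Phi)$ and $\|g\|^4=\langle f,g\rangle^2\le\langle f,f\rangle\langle g,g\rangle$. Hence
\begin{equation}\label{test}
\Lambda\le\|\nabla g\|^2\,\langle g,g\rangle\,\|g\|^{-4}.
\end{equation}
Write $\xi=(r\cos\theta,r\sin\theta,z)$. For an integer $k\ge1$ take
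\[
g=\eta(r)\cos k\theta,\qquad \eta(r)=r\big(1-r/(6\sqrt\beta)\big)_+ .
\]
Then $|\nabla g|\le k$. Since $\Phi$ is radial and $\eta\ge r/2$ on the shell, $\|g\|^2\ge c\beta$.

For almost every pair $\xi,\xi'$, define $q\in(0,1)$ by $rr'(q+q^{-1})=r^2+r'^2+|z-z'|^2$. Then $|\xi-\xi'|^2=rr'q^{-1}|1-qe^{i(\theta-\theta')}|^2$. So, up to a term independent of the angles,
\[
-\log|\xi-\xi'|=\sum_{j\ge1}\frac{q^j}j\cos j(\theta-\theta').
\]
It follows that
\[
\langle g,g\rangle=\|g\|^2+\frac\beta{4k}\,b_k,\qquad b_k=\iint q^k\,\eta(r)\eta(r')\,\Phi(\xi)\Phi(\xi').
\]
Now \eqref{test} gives $\Lambda\le C(k^2+kb_k)/\beta$.

The angular mean of $|\xi-\xi'|^{-2}$ is $q/(rr'(1-q^2))$. Moreover $\sum_{k\ge1}q^k\le2q/(1-q^2)$ and $r\eta(r)\le36\beta$. So \eqref{rieszenergy} gives $\sum_kb_k\le C\beta$. Hence $kb_k\le C\beta/\log\beta$ for some $k\le\beta^{1/4}$, and $\Lambda\le C/\log\beta$. This completes the proof of Theorem \ref{thm:rate}. \qed

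\section{Sharpness of the assumptions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Part (i) is contained in Proposition \ref{prop:converge}.

(ii) Let $K=K_0-Ng$, where $N\ge1$, $g=e^{-|x|^2}$ and
\[
K_0=\frac\chi2\log(1+|x|^2)+\frac3M\log\log(e+|x|^2).
\]
This kernel is smooth, Lipschitz and radially increasing. It has the required tail by Remark \ref{rem:examples}. Since $\chi M\ge d$, the function $e^{-MK_0}$ belongs to $\mathcal B=L^1(\log(2+|x|)\d x)$.

Let $\mathcal C\subset\mathcal B$ be the closed convex set of even $\rho\ge0$ of mass $M$ with $\int\rho\log(1+|x|)\le\eta$. Let $S\rho$ be the multiple of $e^{-K*\rho}$ with mass $M$. We have $|K_0(x-y)-K_0(x)|\le C\log(1+|y|)$. So for $\rho\in\mathcal C$,
\[
\|K_0*\rho-MK_0\|_\infty+\|g*\rho-Mg\|_{C^2}\le C\eta .
\]
The function $g*\rho$ is even. For a fixed small $\eta$ we therefore have
\[
c\min(1,|x|^2)\le(g*\rho)(0)-(g*\rho)(x)\le C|x|^2 .
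\]
It follows that $S\rho\le CN^{d/2}e^{-cN\min(1,|x|^2)}e^{-MK_0}$, with constants independent of $N$ and $\rho$. Hence $S\mathcal C\subset\mathcal C$ for large $N$. The map $S$ is continuous. Its image is equi-Lipschitz and dominated in $\mathcal B$, hence relatively compact. Schauder's theorem gives a fixed point, which solves \eqref{zeroflux}.

(iii) Let $R=K-\chi L$ and $k_\lambda=\nabla R_\lambda$. Then $|k_\lambda|\le C/|x|$, which gives (T2). Along a subsequence of any sequence $\lambda\to\infty$, $|x|k_\lambda$ converges weakly-$*$ in $L^\infty$ to some $|x|k$. For $f\in X$, $k_\lambda*f\to k*f$ pointwise and boundedly.

By \eqref{asym}, $u_\lambda(t)\to U(t)$ in $X$, locally uniformly in $t>0$. Pass to the limit in the equation for $u_\lambda$ and subtract the equation for $U$. This gives $\nabla\cdot(U\,k*U)=0$ for each $t>0$. The field $k*U(t)$ is bounded and curl-free, so it equals $\nabla V$ for a Lipschitz function $V$. Testing with $V$ gives $\int U|\nabla V|^2=0$. Thus $k*U(t)=0$, and letting $t\to0$ we get $k=0$.

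Consequently $P_1k_\lambda\to0$ pointwise as $\lambda\to\infty$. These functions are equi-Lipschitz and bounded by $C/(1+|x|)$, so the convergence is uniform. Since $\|P_1k_\lambda\|_\infty=\lambda\|P_{\lambda^2}\nabla R\|_\infty$, this is (T1).
\end{proof}

\begin{rem}\label{rem:periodic}
The even Lipschitz kernel $K=-\cos x_1$ satisfies (T1) with $\chi=0$, but not (T2). The $x_1$-marginal of a solution, wrapped modulo $2\pi$, solves the noisy Kuramoto equation on the circle. For $M>2$ that equation has the well-known stationary state proportional to $e^{a\cos x_1}$, where $a>0$ solves
\[
a\int_0^{2\pi}e^{a\cos\theta}\d\theta=M\int_0^{2\pi}\cos\theta\,e^{a\cos\theta}\d\theta .
\]
Choose $u_0$ with this wrapped marginal; $\|u_0\|_\infty$ can be arbitrarily small. Then $\int u(t)\cos x_1\d x=a$ for all $t$, whereas $\int G(t)\cos x_1\d x\to0$. So \eqref{asym} fails, and (T2) cannot be omitted from Theorem \ref{thm:main}.
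\end{rem}

\end{document}
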